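\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{re}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short proof of the upper bound criterion\\[4pt]
for dual flagged Weyl characters}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The dual character $\chi_D(x)$ of the flagged Weyl module of a diagram $D$
is bounded above by the generating function of the diagrams $C\leq D$.
Settling a conjecture of M\'esz\'aros, St.~Dizier and Tanjaya, Lin, Peng and
Sun showed that equality is governed by one forbidden subdiagram. We give a
short, self-contained proof of their theorem. Sufficiency comes from one
leading coefficient, and necessity from one block determinant.
\end{abstract}

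\section{Introduction}

Throughout, $[n]$ stands for $\{1,\ldots,n\}$. A diagram is a set $D$ of boxes
of the grid $[n]\times[n]$. We identify it with its list of columns
$(D_1,\ldots,D_n)$, where $D_j=\{i\colon (i,j)\in D\}$. Every diagram
determines a flagged Weyl module $\mathcal{M}_D$ \cite{KP,Magyar}, and the dual
characters $\chi_D(x)$ of these modules include all Schubert polynomials and
all key polynomials.

Counting the generators of $\mathcal{M}_D$ gives an upper bound for
$\chi_D(x)$. Fan and Guo \cite{FG} determined the northwest diagrams for which
this bound is exact. A criterion for all diagrams was proposed by M\'esz\'aros,
St.~Dizier and Tanjaya \cite[Conjecture 29]{MST} and established by Lin, Peng
and Sun \cite{LPS}. Our purpose is to simplify the proof of both directions.

We first recall the definitions. For subsets $R=\{r_1<\cdots<r_m\}$ and
$S=\{s_1<\cdots<s_m\}$ of $[n]$, the relation $R\leq S$ means that
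$r_p\leq s_p$ for all $p$. For diagrams, $C\leq D$ means that $C_j\leq D_j$ for
all $j$. Let $Y=(y_{ab})$ be the $n\times n$ matrix whose entries are
independent variables for $a\leq b$ and zero for $a>b$. Its submatrix with row
set $R$ and column set $S$ is written $Y^R_S$, and the empty determinant is $1$.
Whenever $|C_j|=|D_j|$ for all $j$, put
\[
\det\left(Y^C_D\right)=\prod_{j=1}^n\det\left(Y^{C_j}_{D_j}\right),
\qquad
x^C=\prod_{(i,j)\in C}x_i.
\]
Then $\mathcal{M}_D$ is the $\mathbb{C}$-span of the polynomials $\det(Y^C_D)$
with $C\leq D$. An invertible upper-triangular matrix $g$ acts on it by
$f(Y)\mapsto f(g^{-1}Y)$, and $\chi_D(x)$ is the trace of
$\mathrm{diag}(x_1^{-1},\ldots,x_n^{-1})$. This matrix multiplies $\det(Y^C_D)$
by $x^C$. Extracting a basis from the generators, we get the coefficientwise
bound
\[
\chi_D(x)\leq\sum_{C\leq D}x^C,
\]
and we see that \emph{the bound is attained exactly when the polynomials
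$\det(Y^C_D)$, indexed by $C\leq D$, are linearly independent}.

\begin{theo}[{Lin--Peng--Sun \cite[Theorem 1.1]{LPS}}]\label{main}
We have $\chi_D(x)=\sum_{C\leq D}x^C$ if and only if $D$ avoids the
configuration in Figure \ref{pattern}, that is, no rows $i_1<i_2$ and columns
$j_1<j_2$ satisfy
\begin{equation}\label{config}
i_1\notin D_{j_1}\cup D_{j_2}
\qquad\text{and}\qquad
i_2\in D_{j_1}\cap D_{j_2}.
\end{equation}
\end{theo}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
\foreach \x in {0,2.5}{
  \draw (\x,2) rectangle (\x+1,3);
  \draw (\x,2)--(\x+1,3) (\x,3)--(\x+1,2);
  \filldraw[fill=lightgray] (\x,0) rectangle (\x+1,1);
}
\node at (-0.9,2.5) {$i_1$};
\node at (-0.9,0.5) {$i_2$};
\node at (0.5,3.7) {$j_1$};
\node at (3,3.7) {$j_2$};
\end{tikzpicture}
\caption{The shaded boxes lie in $D$ and the crossed boxes do not.}
\label{pattern}
\end{figure}

Two earlier proofs of sufficiency should be compared with ours. The one in
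\cite[Section 2]{LPS} expands each generator over flagged fillings, orders the
fillings by a lexicographic weight, constructs the maximal filling and proves it
unique, and then shows that the resulting monomials are distinct. Han, Ma and
Sun \cite[Theorem 3.1]{HMS} extend the theorem to blocks of columns. They obtain
sufficiency by recursively constructing a unitriangular matrix that interpolates
two given ones and then iterating over the blocks, and they rely on \cite{LPS}
for necessity. Both proofs use the hypothesis as we do, in the form that a pair
of rows $a<b$ has $a\notin D_j$ and $b\in D_j$ for at most one $j$. In Section
\ref{suff} we set all diagonal entries of $Y$ equal to $t$ and take leading
coefficients. The columns then involve disjoint sets of variables, so neither
fillings nor interpolation are needed.

For necessity, we keep from \cite[Section 3]{LPS} the idea of applying the
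Laplace expansion to a singular matrix. That proof first passes to a minimal
occurrence of the configuration, cuts each of the two columns into three pieces,
and factors the minors accordingly. The block matrix of Section \ref{nec} works
for any occurrence and makes these reductions unnecessary. The identity it gives
is a classical quadratic relation of Sylvester type; compare
\cite[Chapter 8]{Fulton}.

\section{Sufficiency of Theorem \ref{main}}\label{suff}

We start with a standard fact, proved here for completeness.

\begin{lem}\label{gale}
For $R,S\subseteq[n]$ of equal size, the following are equivalent:
\[
\text{\rm(a) } R\leq S;\qquad
\text{\rm(b) } \det\left(Y^R_S\right)\neq0;\qquad
\text{\rm(c) } |R\cap[k]|\geq|S\cap[k]| \text{ for all } k.
\]
\end{lem}

\begin{proof}
Under (a), the diagonal term of $\det(Y^R_S)$ is nonzero, and it cannot cancel
because the nonzero entries are distinct variables. This gives (b). A nonzero
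term of the determinant gives a bijection $\sigma\colon S\to R$ with
$\sigma(s)\leq s$ for all $s$, so (b) implies (c). Taking $k=s_p$ in (c) gives
$r_p\leq s_p$, which is (a).
\end{proof}

\begin{theo}\label{indep}
If $D$ avoids the configuration in Figure \ref{pattern}, then the polynomials
$\det(Y^C_D)$, $C\leq D$, are linearly independent.
\end{theo}

\begin{proof}
The hypothesis says precisely that the sets of variables
\[
V_j=\{y_{ab}\colon a<b,\ a\notin D_j,\ b\in D_j\},\qquad 1\leq j\leq n,
\]
are pairwise disjoint.

Set $y_{11}=\cdots=y_{nn}=t$, and let $C\leq D$. In $Y^{C_j}_{D_j}$, the variable
$t$ occupies the positions $(i,i)$ with $i\in C_j\cap D_j$. Deleting these rows
and columns gives the coefficient of $t^{|C_j\cap D_j|}$ in the determinant, up
to sign. Hence
\begin{equation}\label{lead}
\det\left(Y^C_D\right)=\pm\,t^{|C\cap D|}L_C+\text{lower powers of }t,
\qquad
L_C=\prod_{j=1}^n\det\left(Y^{C_j\setminus D_j}_{D_j\setminus C_j}\right).
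\end{equation}
Here $L_C\neq0$, since condition (c) of Lemma \ref{gale} is unaffected by
removing the common elements of $R$ and $S$.

The $j$-th factor of $L_C$ involves only variables from $V_j$, and these sets are
disjoint. So in any monomial of $L_C$, the variables from $V_j$ have
$C_j\setminus D_j$ as their set of first indices and $D_j\setminus C_j$ as their
set of second indices. As $D$ is fixed, the monomial determines $C$. Thus the
$L_C$ are nonzero and no two share a monomial, so they are linearly independent.

Finally, in a nontrivial relation among the $\det(Y^C_D)$, let $d$ be the largest
value of $|C\cap D|$ that occurs with a nonzero coefficient. By \eqref{lead}, the
coefficient of $t^d$ would be a nontrivial relation among the $L_C$, which is
impossible.
\end{proof}

For example, let $D=(\{1,3\},\{2,3\},\emptyset)$, so that $V_1=\{y_{23}\}$ and
$V_2=\{y_{12},y_{13}\}$. The minors of the first two columns become
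\[
\{t^2,\ y_{23}t\}
\qquad\text{and}\qquad
\{t^2,\ y_{12}t,\ -y_{13}t+y_{12}y_{23}\}.
\]
Both lists involve $y_{23}$, but their leading coefficients $\{1,y_{23}\}$ and
$\{1,y_{12},-y_{13}\}$ have no variable in common.

\section{Necessity of Theorem \ref{main}}\label{nec}

It remains to turn an occurrence of the configuration into a linear relation.

\begin{theo}\label{dep}
If $D$ contains the configuration in Figure \ref{pattern}, then the polynomials
$\det(Y^C_D)$, $C\leq D$, are linearly dependent.
\end{theo}

\begin{proof}
Take any $i_1<i_2$ and $j_1<j_2$ satisfying \eqref{config}. Write $S=D_{j_1}$ and
$T=D_{j_2}$, and put
\[
P=S\cup T\cup\{i_1\},\qquad
Q=(S\cap T)\setminus\{i_2\},\qquad
M=\begin{bmatrix}Y^P_S&Y^P_T\\[3pt] 0&Y^Q_T\end{bmatrix}.
\]
The matrix $M$ is square because $|P|+|Q|=|S|+|T|$. Its first $|P|$ rows form a
matrix with at most $|S\cup T|=|P|-1$ different columns, so they are dependent
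and $\det(M)=0$.

Apply the Laplace expansion along the first $|S|$ columns. A nonzero term must
take its row set $R$ from the upper block. It must also have $Q\subseteq R$, as
otherwise the complementary minor has a repeated row. Therefore
\begin{equation}\label{relation}
\sum_{\substack{Q\subseteq R\subseteq P\\ |R|=|S|}}
\pm\det\left(Y^R_S\right)\det\left(Y^{(P\setminus R)\cup Q}_T\right)=0.
\end{equation}
After multiplication by $\prod_{j\neq j_1,j_2}\det(Y^{D_j}_{D_j})$, this reads
$\sum\pm\det(Y^C_D)=0$, where the diagrams $C$ are distinct because $C_{j_1}=R$.
The terms with $C\not\leq D$ vanish by Lemma \ref{gale} and may be dropped. The
term with $R=S$ remains, because $i_1<i_2$ gives
\[
(P\setminus S)\cup Q=(T\setminus\{i_2\})\cup\{i_1\}\leq T.
\]
So the relation is nontrivial.
\end{proof}

Theorems \ref{indep} and \ref{dep} together prove Theorem \ref{main}.

\begin{re}
Theorems \ref{indep} and \ref{dep} hold over any field, with the same proofs.
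The arguments also apply when all $n^2$ entries of $Y$ are independent variables
and $C$ ranges over all diagrams with the same column sizes as $D$. Every minor
is then nonzero, and one drops the conditions $a<b$ and $i_1<i_2$. This recovers
the upper bound criterion for Schur characters due to Lin, Zhang and Zhang
\cite[Theorem 1.2]{LZZ}.
\end{re}

\end{document}
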